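# THE SUBSPACE THEOREM FOR SIGMA FUNCTIONS

Claude

*Autonomous unpublished manuscript*

*Abstract.* We prove Schmidt's subspace theorem over $\mathbf C(x)$ for linear forms whose coefficients have an addition formula. Such coefficients form a field. It contains the theta and sigma functions of every genus along polynomial paths, the Abelian functions of Abelian integrals, and the Laurent series solutions of all linear differential equations over $\mathbf C(x)$. This gives the best possible exponent in Kolchin's approximation problem for any number of these functions.

*Mathematics subject classification:* 11J87, 11J61, 14K25, 12H05, 41A21

## Introduction

Two determinants are classically attached to the question of how far a combination of functions can vanish. For power series $f_1,\dots,f_m$ and $f=\sum b_jx^j$, they are

$$W_n=\mathrm{Wronskian}\,(x^jf_i)_{\,1\le i\le m,\ 0\le j<n},\qquad H_n=\det\,(b_{i+j-1})_{1\le i,j\le n}.\tag{0.1}$$

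They vanish at $x=0$ when a linear form with polynomial coefficients has a zero of abnormally high order. For the functions $1,y$ on a hyperelliptic curve, determinants of these two kinds are those of Kiepert and of Cantor [3]. Ônishi and Matsutani [13] expressed both by the sigma function. In that case the excess of vanishing is bounded by the Riemann–Roch theorem.

We study the same question when the $f_i$ are sigma functions themselves. Suppose that $f_1,\dots,f_m$ are linearly independent over $\mathbf C(x)$. The expected bound is

$$\operatorname{ord}_0(P_1f_1+\cdots+P_mf_m)\le\sum_{i=1}^m\deg P_i+\varepsilon\max_i\deg P_i+C(\varepsilon)\tag{0.2}$$

for all polynomials $P_i$, not all zero. Linear algebra shows that the main term cannot be lowered. For $m=2$ this is the analogue of Roth's theorem [15], and for general $m$ it is the analogue of Schmidt's [16].

Kolchin [10] proved an inequality of Liouville type for solutions of algebraic differential equations, and asked for one of Roth type. The algebraic case is treated by Uchiyama [17] and, in the form of an effective subspace theorem, by Wang [19]. The closest earlier work is that of D. V. and G. V. Chudnovsky [4] and of Osgood [14]. They obtained the exponents of Roth and Schmidt for solutions of *linear* differential equations; see [2], §3.2, for a recent account. Their method uses Wronskians of finite-dimensional spaces over $\mathbf C(x)$ which are closed under differentiation. Even the function $\wp(x)$ lies in no such space.

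In this paper we prove the full subspace theorem (Theorem 6.3) and the bound (0.2) (Theorem 7.1) for a field $\mathcal A$ of functions. This field contains

1. all solutions of linear differential equations over $\mathbf C(x)$, convergent or not;
2. all Abelian functions of Abelian integrals, and their analogues for any algebraic group;
3. all functions $\sigma_{ij\cdots\ell}(w_1(x),\dots,w_g(x))$, where $\sigma_{ij\cdots\ell}$ is a partial derivative, of order $\ge0$, of a sigma or theta function of any genus, and the $w_i$ are polynomials.

Functions of different kinds and different genera may be mixed freely. I know of no earlier subspace theorem for the functions in 3.

We now explain the idea. The addition formula takes the place of the differential equation. The first case of the formula of Frobenius and Stickelberger [7] is

$$\sigma(u+v)\sigma(u-v)=\sigma(u)^2\sigma(v)^2\,(\wp(v)-\wp(u)).\tag{0.3}$$

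Put $u=\frac x2+z$ and $v=\frac x2+t$. The factor $\sigma(z-t)$ does not contain $x$. Apart from it, $\sigma(x+z+t)$ is a polynomial in functions of $(x,z)$ and functions of $(x,t)$. So the $q^2$ functions $\sigma(x+z_i+t_j)$, $1\le i,j\le q$, are governed by only $O(q)$ functions of $x$.

We seek a form which is linear in each of the $q^2$ vectors $P(x+z_i+t_j)$, and which vanishes to high order whenever $P=(P_1,\dots,P_m)$ is a good approximation. In counting the conditions on this form, the law of large numbers gains a factor $e^{cq^2}$. The transcendence of $\sigma$ costs only $e^{O(q\log q)}$. Hence the form exists. It does not vanish at $P$ because generic translates of polynomials are independent.

Several ingredients are borrowed. The count by the law of large numbers goes back to Roth and Schmidt. The use of tensor powers to build differential polynomials was suggested by Etesse's work [5]. Definition 1.1 is in the spirit of Barsotti's theta types [1] and of Umemura's use of the Taylor morphism [18]. The passage from 6.1 to 6.3 is a filtration argument of the kind used in [6].

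Our method has limits. It needs an addition formula, so it says nothing about a general non-linear differential equation, such as Painlevé's. We do not remove $\varepsilon$, and we do not make the constants effective.

## Convention

We put $K=\mathbf C(x)$. For $v\in\mathbf C\cup\{\infty\}$, we write $K_v$ for $\mathbf C((x-v))$ or $\mathbf C((1/x))$, and $\operatorname{ord}_v$ for its valuation. The degree of a vector of polynomials is the largest degree of an entry, with $\deg0=0$.

Two simple facts are used often. We have $\operatorname{ord}_vf'\ge\operatorname{ord}_vf-1$. The non-zero elements of a finite-dimensional $\mathbf C$-subspace of $K_v$ have only finitely many orders.

If $f\in K_v$ and $\zeta$ is a sum of indeterminates, then $f(x+\zeta)$ means the formal series $\sum_kf^{(k)}\zeta^k/k!$. The map $f\mapsto f(x+\zeta)$ is an injective ring homomorphism.

Numbers in parentheses refer to formulae, and numbers without them to statements.

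## Contents

1. Functions with an addition formula
2. Theta functions and sigma functions
3. Generic translates of polynomials
4. The auxiliary form
5. Non-vanishing of the auxiliary form
6. The subspace theorem
7. Linear forms and determinants

## 1. Functions with an Addition Formula

Fix $v$. For $s\ge2$, let $\mathcal E_s$ be the subfield of the fraction field of $K_v[[z_1,\dots,z_s]]$ generated by

- the ring $K[[z_1,\dots,z_s]]$, and
- all series with coefficients in $K_v$ which are free of at least one of $z_1,\dots,z_s$.

**Definition 1.1.** We say that $f\in K_v$ *has an addition formula* if $f(x+z_1+\cdots+z_s)\in\mathcal E_s$ for some $s$. We denote the set of these $f$ by $\mathcal A_v$.

**Lemma 1.2.** *The set $\mathcal A_v$ is a field containing $K$. Let $w_1,\dots,w_p\in\mathcal A_v$, and let $s$ be sufficiently large. Then there are series $\xi_1,\dots,\xi_r\in K_v[[z_1,\dots,z_s]]$, each free of one of the $z_i$, and polynomials $N_0,\dots,N_p\in K[[z_1,\dots,z_s]][X_1,\dots,X_r]$, such that*

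$$N_0(\xi)\ne0,\qquad N_0(\xi)\,w_k(x+z_1+\cdots+z_s)=N_k(\xi)\quad(1\le k\le p).\tag{1.1}$$

*Proof.* The substitution $z_s\mapsto z_s+z_{s+1}$ is injective and sends the generators of $\mathcal E_s$ to generators of $\mathcal E_{s+1}$. So the condition in 1.1 for $s$ implies it for $s+1$. For fixed $s$, the condition defines the inverse image of a field under a homomorphism of fields. This is a field, and it contains $K$. Choosing a common denominator gives (1.1). ∎

**Proposition 1.3.** *If $f\in K_v$ satisfies a non-trivial linear differential equation over $K$, then $f\in\mathcal A_v$.*

*Proof.* All derivatives of $f$ lie in the $K$-span of finitely many of them, say $f,\dots,f^{(e)}$. Hence $f(x+z_1+z_2)=\sum_{j\le e}c_jf^{(j)}$ with $c_j\in K[[z_1,z_2]]$. ∎

The next statement concerns the $G$-primitives of Kolchin [11].

**Proposition 1.4.** *Let $G$ be a complex algebraic group, and let $\gamma\in G(K_v)$. Suppose that a basis of the right invariant $1$-forms pulls back under $\gamma$ to forms $a_j\,dx$, with each $a_j$ algebraic over $K$. Then $\varphi(\gamma)\in\mathcal A_v$ for every rational function $\varphi$ on $G$ which is regular at $\gamma$.*

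*Proof.* Let $K'\subset K_v$ be the finite extension of $K$ generated by the $a_j$. It is closed under differentiation. Consider the point

$$h(z)=\gamma(x+z)\,\gamma^{-1}\in G(K_v[[z]]).$$

It is the identity at $z=0$. As a path in $z$, it pulls the invariant forms back to $a_j(x+z)\,dz$. In formal coordinates at the identity, this says

$$\frac{dh_i}{dz}=\sum_jb_{ij}(h)\,a_j(x+z),\qquad h_i(0)=0,$$

where the $b_{ij}$ are power series over $\mathbf C$. Solving recursively gives $h\in G(K'[[z]])$.

Now put $z=z_1+z_2$. Since $K'[[z]]=K'\cdot K[[z]]$, both $h$ and $\gamma$ belong to $G(\mathcal E_2)$. So does their product $\gamma(x+z_1+z_2)$. Hence the value of $\varphi$ there lies in $\mathcal E_2$. ∎

When $G$ is an Abelian variety, 1.4 gives the Abelian functions of Abelian integrals.

## 2. Theta Functions and Sigma Functions

For $\tau$ in the Siegel upper half space of degree $g$ and $u\in\mathbf C^g$, let

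$$\theta(u;\tau)=\sum_{n\in\mathbf Z^g}\exp(\pi i\,{}^tn\tau n+2\pi i\,{}^tnu).$$

For $k\in\{0,1\}^g$, put

$$\theta_k(u)=\exp(\tfrac{\pi i}2\,{}^tk\tau k+\pi i\,{}^tku)\ \theta(u+\tau k;2\tau).$$

Multiply two theta series, and group the pairs of indices by their sum modulo $2$. This gives the classical formula

$$\theta(y+y';\tau)\,\theta(y-y';\tau)=\sum_k\theta_k(2y)\,\theta_k(2y').\tag{2.1}$$

Let $a_1,\dots,a_N$ be variables in $\mathbf C^g$. Let $\mathcal O'$ be the ring generated by those holomorphic germs at the origin which depend on at most two of the $a_l$. Put

$$\mathcal O''=\{A/B\ ;\ A,B\in\mathcal O',\ B(0)\neq0\}.$$

This is a ring, and it is closed under partial differentiation.

**Lemma 2.1.** *For every $\tau$, every $e\in\mathbf C^g$ and all integers $n_l$, the germ $\theta(e+\sum_ln_la_l;\tau)$ belongs to $\mathcal O''$.*

*Proof.* We use induction on the number of non-zero $n_l$, for all $\tau$ and $e$ at once. If this number is at most two, there is nothing to prove.

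Otherwise write $\sum n_la_l=a+b+c$, where $a$ and $b$ are two of the non-zero terms. Choose $e'$ with $\theta(e';\tau)\ne0$. By (2.1),

$$\theta(e+a+b+c;\tau)\,\theta(e'+a-b;\tau)=\sum_k\theta_k(e+e'+2a+c)\,\theta_k(e-e'+2b+c).$$

The exponential of an affine function lies in $\mathcal O'$. So the right hand side lies in $\mathcal O''$ by the induction hypothesis for $2\tau$. The second factor on the left is a unit of $\mathcal O''$. ∎

**Proposition 2.2.** *Let $v\in\mathbf C$ and $w\in\mathbf C[x]^g$. Let $h$ be $\theta(\,\cdot\,;\tau)$ or any of its partial derivatives. Then $h(w(x))\in\mathcal A_v$.*

*Proof.* Take $\delta\ge\max(1,\deg w)$ and $s=2\delta+1$. Expand $w(x+z_1+\cdots+z_s)$ in $x-v,z_1,\dots,z_s$, and group the monomials by the set of $z_i$ which they contain. We obtain

$$w(x+z_1+\cdots+z_s)=w(v)+\sum_{|I|\le\delta}a_I.$$

Here $I\subset\{1,\dots,s\}$, and $a_I$ is a vector of polynomials without constant term in $x-v$ and the $z_i$ with $i\in I$.

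By 2.1, the germ $h(w(v)+a_1+\cdots+a_N)$ belongs to $\mathcal O''$. Substitute the $a_I$ for the variables $a_l$. A germ in two of these variables becomes a series which involves at most $2\delta<s$ of the $z_i$. It therefore lies in $\mathcal E_s$. A denominator $B$ with $B(0)\neq0$ remains non-zero. Hence $h(w(x+z_1+\cdots+z_s))\in\mathcal E_s$. ∎

A sigma function, such as the hyperelliptic one in [13], §3, has the form

$$\sigma(u)=e^{Q(u)}\,\theta(Lu+e;\tau),$$

with $Q$ a polynomial of degree at most two and $L$ a linear map.

**Corollary 2.3.** *For $v\in\mathbf C$ and $w\in\mathbf C[x]^g$, the function $\sigma(w(x))$ and all the functions $\sigma_{ij\cdots\ell}(w(x))$ belong to $\mathcal A_v$.*

*Proof.* We have $e^{Q(w(x))}\in\mathcal A_v$ by 1.3. Now use the Leibniz rule, 2.2 and 1.2. ∎

## 3. Generic Translates of Polynomials

In this section $k$ is a field containing $\mathbf C$, and $t$ is an indeterminate.

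**Definition 3.1.** A finite family $(P_a)$ in $k[x]$ is *$D$-free* if the polynomials $x^jP_a$, for all $a$ and $0\le j<D$, are linearly independent over $k$.

This means that there is no non-trivial relation $\sum B_aP_a=0$ with all $\deg B_a<D$. The property is preserved by extension of $k$.

**Lemma 3.2.** *Let $(P_a)$ be $D$-free. Let $U_1,\dots,U_r\in k[x]$ be linearly independent, with $r\le D$. Then the products $U_l(x)P_a(x+t)$ are linearly independent over $k(t)$.*

*Proof.* We may assume that the $U_l$ are monic, of distinct degrees $n_l$. Put $T=-t$ and replace $x$ by $x+T$. We must show that the $U_l(x+T)P_a(x)$ are independent.

Let $\mathfrak o$ be the local ring of $k(T)$ at $T=\infty$. Taylor's formula gives

$$T^{-n_l}U_l(x+T)=\sum_{j\ge0}\beta_{lj}\,(x/T)^j,\qquad\beta_{lj}\in\mathfrak o,\quad\beta_{lj}\equiv\binom{n_l}{j}\pmod{T^{-1}}.$$

We have

$$\det\left(\binom{n_l}{j}\right)_{1\le l\le r,\ 0\le j<r}=\frac{\prod_{l<l'}(n_{l'}-n_l)}{1!\,2!\cdots(r-1)!}\ne0.$$

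So the matrix $(\beta_{lj})_{j<r}$ is invertible over $\mathfrak o$. The $k(T)$-span of the $U_l(x+T)$ therefore has a basis of the form

$$(x/T)^j+\sum_{i\ge r}\gamma_{ji}(x/T)^i\qquad(0\le j<r,\ \gamma_{ji}\in\mathfrak o).$$

Multiplying the $j$-th element by $T^j$, we get a basis $B_j\in\mathfrak o[x]$ with $B_j\equiv x^j\pmod{T^{-1}}$. The products $B_jP_a$ reduce to the $x^jP_a$, which are independent over $k$. Hence the $B_jP_a$ are independent over $k(T)$. ∎

We now introduce the grid used in the rest of the paper. Let $s,q\ge1$. Take indeterminates $z=(z_{i,j})$ with $1\le i\le s$ and $1\le j\le q$. Put

$$\mathcal N=\{1,\dots,q\}^s,\qquad d=q^s,\qquad\zeta_\nu=z_{1,\nu_1}+\cdots+z_{s,\nu_s}\quad(\nu\in\mathcal N).$$

A *word* is a map $a:\mathcal N\to\{1,\dots,m\}$. There are $m^d$ words. For a vector $P=(P_1,\dots,P_m)$, we write

$$P^a=\prod_{\nu\in\mathcal N}P_{a(\nu)}(x+\zeta_\nu).$$

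**Proposition 3.3.** *If $P\in\mathbf C[x]^m$ is $e\,m^{sd}$-free, then the family $(P^a)_a$ is $e$-free over $\mathbf C(z)$.*

*Proof.* Suppose that a family $(Q_b)$ with $M$ members is $e'M^q$-free over $k$. Apply 3.2 successively with $t=t_1,\dots,t_q$, starting from the polynomials $1,x,\dots,x^{e'-1}$. At the $j$-th step we have $r=e'M^{j-1}$. We conclude that the family of the $M^q$ products $\prod_jQ_{b_j}(x+t_j)$ is $e'$-free over $k(t_1,\dots,t_q)$.

Perform this operation $s$ times, starting from $P$, with $t_j=z_{i,j}$ the $i$-th time. At that time $M^q=m^{q^i}\le m^d$. The last family obtained is $(P^a)_a$. ∎

## 4. The Auxiliary Form

Fix $\eta$ with $0<\eta<1/m$. We call a word *balanced* if it takes each of the $m$ values at least $(1/m-\eta)d$ times.

Hoeffding's inequality [8] says that a sum of $d$ independent random variables with values in $[0,1]$ falls below its mean by $\eta d$ or more with probability at most $e^{-2\eta^2d}$. Hence

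$$\#\{\text{unbalanced words}\}\le m^{d+1}e^{-2\eta^2d}.\tag{4.1}$$

**Proposition 4.1.** *Let $S$ be a finite set of places. For $v\in S$, let $V_v\subset\mathcal A_v$ be a finite-dimensional $\mathbf C$-subspace. Then there are $s$, $q$ and series $c_a\in K[[z]]$, indexed by the words and not all zero, such that*

$$\sum_ac_a\prod_{\nu\in\mathcal N}M_{a(\nu),b(\nu)}(x+\zeta_\nu)=0\quad\text{in }K_v[[z]].\tag{4.2}$$

*This holds for every $v\in S$, every $m\times m$ matrix $M$ with entries in $V_v$, and every unbalanced word $b$.*

*Proof.* Choose $s$ so large that 1.2 applies to a basis of each $V_v$.

Fix $v$ for the moment. Let $w_1,\dots,w_p$ be the basis of $V_v$, and take $\xi_1,\dots,\xi_r$ and $N_0,\dots,N_p$ as in (1.1). Let $\delta$ bound the degrees of the $N_k$. For each $l$, choose $i(l)$ such that $\xi_l$ is free of $z_{i(l)}$. None of these data depends on $q$.

For $\nu\in\mathcal N$, let a superscript $\nu$ denote the substitution $z_i\mapsto z_{i,\nu_i}$ $(1\le i\le s)$. The series $\xi_l^\nu$ does not depend on $\nu_{i(l)}$. Accordingly we introduce indeterminates $X_l^\nu$, and we identify $X_l^\nu$ with $X_l^{\nu'}$ when $\nu$ and $\nu'$ differ only in the coordinate $i(l)$. There are $rq^{s-1}$ of them, and each belongs to exactly $q$ points $\nu$.

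Take $m^2p$ further indeterminates $\lambda_{\alpha\beta k}$. For an unbalanced word $b$, put

$$G_{v,b}=\sum_ac_a\prod_{\nu\in\mathcal N}\ \sum_{k=1}^p\lambda_{a(\nu),b(\nu),k}\ N_k^\nu(X_1^\nu,\dots,X_r^\nu).$$

This polynomial has degree at most $d$ in each $\lambda$, and at most $\delta q$ in each $X$. So the number of its coefficients is at most

$$(d+1)^{m^2p}\,(\delta q+1)^{rq^{s-1}}=e^{o(d)}\qquad(q\to\infty).$$

Each coefficient is a linear form over $K[[z]]$ in the $m^d$ unknowns $c_a$.

We require $G_{v,b}=0$ for all $v\in S$ and all unbalanced $b$. By (4.1), this amounts to at most $m^de^{-2\eta^2d+o(d)}$ homogeneous linear equations. For large $q$ there are fewer equations than unknowns. As $K[[z]]$ is a domain, there is a non-zero solution in $K[[z]]$.

Now let $M_{\alpha\beta}=\sum_k\lambda_{\alpha\beta k}w_k$ with complex numbers $\lambda_{\alpha\beta k}$, and substitute $\xi_l^\nu$ for $X_l^\nu$. By (1.1), $G_{v,b}$ becomes the left hand side of (4.2) multiplied by $\prod_\nu N_0(\xi)^\nu$. This factor is not zero, so (4.2) follows. ∎

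**Definition 4.2.** The *auxiliary form* is

$$F(P)=\sum_ac_aP^a=\sum_\kappa F_\kappa(P)\,z^\kappa.$$

Here $\kappa$ runs over multi-indices. Each $F_\kappa$ is a polynomial over $K$ in $P_1,\dots,P_m$ and finitely many of their derivatives.

## 5. Non-vanishing of the Auxiliary Form

We use the basis theorem of Ritt and Raudenbush ([9], Chapter VII) in the following form. Every set of differential polynomials over $K$ in finitely many unknowns has a finite subset with the same common zeros in $K$.

**Proposition 5.1.** *There are integers $D$ and $\kappa_0$, depending only on $F$, with the following property. For every $D$-free $P\in\mathbf C[x]^m$, there is a $\kappa$ with $|\kappa|\le\kappa_0$ and $F_\kappa(P)\neq0$.*

*Proof.* The fraction field of $K[[z]]$ is a vector space over $\mathbf C(x,z)$. Choose, from among the $c_a$, a basis $g_1,g_2,\dots$ of their span. Write $c_a=\sum_jc_{aj}g_j$ with $c_{aj}\in\mathbf C(x,z)$. The $c_{a1}$ are not all zero. After rescaling $g_1$, we may assume that they are polynomials. Let $e$ exceed their degrees in $x$, and put $D=e\,m^{sd}$.

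Let $P$ be $D$-free. Each $P^a$ lies in $\mathbf C[x,z]$. Therefore $F(P)=0$ would imply $\sum_ac_{a1}P^a=0$, which contradicts 3.3. So no $D$-free vector is a common zero of all the $F_\kappa$. By the basis theorem, the same holds for a finite set of the $F_\kappa$. ∎

## 6. The Subspace Theorem

Throughout this section, $S$ is a finite set of places containing $\infty$. We begin with a statement which is uniform in the linear forms.

**Theorem 6.1.** *Let $m\ge1$ and $\varepsilon>0$. For $v\in S$, let $U_v\subset\mathcal A_v$ be a finite-dimensional $\mathbf C$-subspace. There are constants $D$ and $C$ with the following property. For each $v\in S$, let $\ell_{v,1},\dots,\ell_{v,m}$ be linear forms in $m$ variables, with coefficients in $U_v$ and non-zero determinant. Then*

$$\sum_{v\in S}\sum_{i=1}^m\operatorname{ord}_v\ell_{v,i}(P)\le\varepsilon\deg P+C\tag{6.1}$$

*for every $D$-free $P\in\mathbf C[x]^m$.*

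*Proof.* Choose $\eta\in(0,1/m)$ with $m\eta\le\varepsilon(1/m-\eta)$. Let $V_v$ be the span of all products of $m-1$ elements of $U_v$. Take $F$ from 4.1 and 4.2, and take $D$ and $\kappa_0$ from 5.1. The constants $C_1,C_2,\dots$ below are independent of $P$ and of the forms.

Let $P$ be $D$-free, and fix $\kappa$ with $|\kappa|\le\kappa_0$ and $F_\kappa(P)\neq0$.

*Step 1. An upper bound.* Let $E\in\mathbf C[x]$ be a common denominator of the coefficients of all $F_{\kappa'}$ with $|\kappa'|\le\kappa_0$. Then $E\,F_\kappa(P)$ is a non-zero polynomial. Since $\infty\in S$, the sum of its orders over $S$ is at most $0$. Hence

$$\sum_{v\in S}\operatorname{ord}_vF_\kappa(P)\le\deg E.\tag{6.2}$$

*Step 2. A lower bound at each place.* Fix $v\in S$. Put $R_i=\ell_{v,i}(P)$ and $\rho_{v,i}=\operatorname{ord}_vR_i$. Let $\Delta$ be the determinant of the matrix of the forms, and let $M$ be its adjugate. Then $M$ has entries in $V_v$, and $P=\Delta^{-1}MR$. Substituting this in $F$ and using (4.2), we obtain

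$$F(P)=\sum_{b\text{ balanced}}\gamma_b\,R^b,\qquad\gamma_b=\sum_ac_a\prod_\nu\frac{M_{a(\nu),b(\nu)}}{\Delta}(x+\zeta_\nu).\tag{6.3}$$

A balanced word takes every value, and $F(P)\ne0$. So no $R_i$ is zero.

The determinant $\Delta$ and the entries of $M$ lie in fixed finite-dimensional spaces. Hence the coefficients of $\gamma_b$ of degree at most $\kappa_0$ in $z$ have order at least $-C_1$. The corresponding coefficients of $R_i(x+\zeta_\nu)$ have order at least $\rho_{v,i}-\kappa_0$. Thus (6.3) gives

$$\operatorname{ord}_vF_\kappa(P)\ge\min_{b\text{ balanced}}\ \sum_\nu\rho_{v,b(\nu)}-C_2.$$

Put $n_\infty=\deg P$, and $n_v=0$ for $v\ne\infty$. Then $\rho_{v,i}\ge-n_v-C_3$. Suppose that a balanced word takes the value $i$ exactly $d_i$ times. The numbers $d_i-(1/m-\eta)d$ are non-negative, and their sum is $m\eta d$. Therefore

$$\operatorname{ord}_vF_\kappa(P)\ge\Big(\frac1m-\eta\Big)d\sum_i\rho_{v,i}-m\eta d\,n_v-C_4.\tag{6.4}$$

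*Step 3.* Sum (6.4) over $S$ and compare with (6.2). This gives

$$\Big(\frac1m-\eta\Big)\sum_{v,i}\rho_{v,i}\le m\eta\deg P+C_5.$$

By the choice of $\eta$, this implies (6.1). ∎

The vectors excluded in 6.1 lie on hyperplanes whose equations have bounded degree. We now show that, for fixed forms, finitely many subspaces suffice. In 6.2 and 6.3, for each $v\in S$, the forms $\ell_{v,1},\dots,\ell_{v,m}$ are fixed, with coefficients in $\mathcal A_v$ and non-zero determinant.

**Lemma 6.2.** *Let $\mu_{v,i}$ be real numbers whose sum is positive. Let $n_k\to\infty$, and let $P^{(k)}\in\mathbf C[x]^m$ satisfy*

$$\deg P^{(k)}\le n_k+O(1),\qquad\operatorname{ord}_v\ell_{v,i}(P^{(k)})\ge\mu_{v,i}\,n_k-O(1).$$

*Then some proper subspace of $K^m$ contains $P^{(k)}$ for infinitely many $k$.*

*Proof.* We use induction on $m$, and we pass freely to subsequences. We may assume that $P^{(k)}\neq0$, and that $\mu_{v,1}\ge\cdots\ge\mu_{v,m}$ for each $v$.

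Call a sequence of subspaces $T_k\subset K^m$ *bounded* if they have bases of polynomial vectors whose degrees are bounded independently of $k$. Among all subsequences, and all bounded sequences $T_k\ni P^{(k)}$ of constant dimension $e$, choose one with $e$ least. Then $1\le e\le m$.

We may assume that the projection to the first $e$ coordinates is bijective on each $T_k$. Let $Q^{(k)}$ be the projection of $P^{(k)}$. By Cramer's rule,

$$\delta_kP^{(k)}=B_kQ^{(k)}.$$

Here $\delta_k$ is a non-zero polynomial, and $B_k$ is a polynomial matrix whose columns form a basis of $T_k$. Both have bounded degree.

For each $D$, the vector $Q^{(k)}$ is $D$-free for all large $k$. Otherwise relations of degree less than $D$ would give, along a subsequence, a bounded sequence of dimension $e-1$ containing the $P^{(k)}$.

Let $I_v$ be the set of those $i$ for which the restriction of $\ell_{v,i}$ to $T_k$ is not an $\mathcal A_v$-linear combination of the preceding restrictions. It has $e$ elements, and we may assume that it does not depend on $k$. The forms $\ell_{v,i}\circ B_k$ with $i\in I_v$ have non-zero determinant. Their coefficients lie in a finite-dimensional subspace of $\mathcal A_v$ which does not depend on $k$.

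Apply 6.1 to these forms and to $Q^{(k)}$. Divide by $n_k$, let $k\to\infty$, and then let $\varepsilon\to0$. We obtain

$$\sum_{v\in S}\sum_{i\in I_v}\mu_{v,i}\le0.$$

Hence $e<m$, and the remaining $\mu_{v,i}$ have a positive sum. For $m=1$ this is a contradiction, which settles that case.

Let $T$ be one of the $T_k$. Let $\Pi$ be an $(m-e)\times m$ polynomial matrix with kernel $T$. For each $i\notin I_v$, subtract from $\ell_{v,i}$ an $\mathcal A_v$-linear combination of the $\ell_{v,j}$ with $j\in I_v$ and $j<i$, so that the difference vanishes on $T$. Write this difference as $\ell'_{v,i}\circ\Pi$.

For each $v$, the $m-e$ forms $\ell'_{v,i}$ are independent and have coefficients in $\mathcal A_v$. By the ordering of the $\mu_{v,i}$,

$$\operatorname{ord}_v\ell'_{v,i}(\Pi P^{(k)})\ge\mu_{v,i}\,n_k-O(1).$$

By induction, a proper subspace of $K^{m-e}$ contains $\Pi P^{(k)}$ for infinitely many $k$. Its inverse image under $\Pi$ is the required subspace. ∎

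**Theorem 6.3** (Subspace theorem). *For every $\varepsilon>0$, there are a constant $C$ and finitely many proper subspaces of $K^m$ such that*

$$\sum_{v\in S}\sum_{i=1}^m\operatorname{ord}_v\ell_{v,i}(P)\le\varepsilon\deg P+C$$

*for every $P\in\mathbf C[x]^m$ outside these subspaces.*

*Proof.* Suppose not. Then we can choose $P^{(1)},P^{(2)},\dots$ successively so that $P^{(k)}$ violates the inequality with $C=k$, and lies in none of the following proper subspaces:

- the kernels in $K^m$ of the $\ell_{v,i}$;
- the spans of at most $m-1$ earlier terms.

Any $m$ terms are then linearly independent. So no proper subspace contains infinitely many of them.

The numbers $n_k=\deg P^{(k)}$ tend to infinity. Indeed, for $P$ of bounded degree, the non-zero values $\ell_{v,i}(P)$ have bounded orders.

The quotients $\operatorname{ord}_v\ell_{v,i}(P^{(k)})/n_k$ are bounded below. Along a subsequence they have limits in $\mathbf R\cup\{+\infty\}$, and the sum of these limits is at least $\varepsilon$. Choose real numbers $\mu_{v,i}$, smaller than the limits, with positive sum. Now 6.2 gives a contradiction. ∎

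## 7. Linear Forms and Determinants

**Theorem 7.1.** *Let $f_1,\dots,f_m\in\mathcal A_0$ be linearly independent over $\mathbf C(x)$. For every $\varepsilon>0$ there is a constant $C$ such that*

$$\operatorname{ord}_0(P_1f_1+\cdots+P_mf_m)\le\sum_{i=1}^m\deg P_i+\varepsilon\deg P+C$$

*for every non-zero $P\in\mathbf C[x]^m$.*

*Proof.* We use induction on $m$. The case $m=1$ is clear.

Apply 6.3 with $S=\{0,\infty\}$. At $0$ take the forms $\sum f_iX_i,\ X_2,\dots,X_m$. At $\infty$ take $X_1,\dots,X_m$. Since $\operatorname{ord}_0P_i\ge0$ and $\operatorname{ord}_\infty P_i\ge-\deg P_i$, the assertion holds outside finitely many hyperplanes.

Consider one of these, $\sum B_iX_i=0$, where the $B_i$ are polynomials and, say, $B_m\ne0$. For a non-zero $P$ on it, we have $(P_1,\dots,P_{m-1})\ne0$ and

$$B_m\sum_{i\le m}P_if_i=\sum_{i<m}P_i\,(B_mf_i-B_if_m).$$

The $m-1$ series in parentheses lie in $\mathcal A_0$ and are linearly independent over $K$. So the induction hypothesis applies. ∎

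**Remark 7.2.** The main term is best possible. Given $n_1,\dots,n_m$, linear algebra provides a non-zero $P$ with $\deg P_i\le n_i$ and

$$\operatorname{ord}_0\sum P_if_i\ge\sum n_i+m-1+\min_i\operatorname{ord}_0f_i.$$

By 1.3, Theorem 7.1 contains the exponents of [4] and [14] for linear differential equations. By 1.4, 2.2 and 2.3, it applies to all the functions listed in the Introduction.

**Corollary 7.3.** *Let $f\in\mathcal A_0$ be transcendental over $K$, and let $e\ge1$. For every $\varepsilon>0$ there is a constant $C$ such that*

$$\operatorname{ord}_0\Phi(x,f)\le(e+1+\varepsilon)\deg_x\Phi+C$$

*for all non-zero $\Phi\in\mathbf C[x,Y]$ of degree at most $e$ in $Y$.*

*Proof.* Apply 7.1 to $1,f,\dots,f^e$. ∎

Finally we return to the determinants (0.1).

**Corollary 7.4.**

(1) *(Kiepert type)* *If $f_1,\dots,f_m\in\mathcal A_0$ are linearly independent over $K$, then $\operatorname{ord}_0W_n=o(n^2)$.*

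(2) *(Cantor type)* *Let $f\in\mathcal A_0$ be a power series which is not rational. Let $n_1<n_2<\cdots$ be the indices $n$ with $H_n\ne0$. Then $n_{k+1}/n_k\to1$.*

*Proof.* (1) The span of the $x^jf_i$ has a basis with orders $e_1<\cdots<e_{mn}$, and

$$\operatorname{ord}_0W_n=\sum_{l=1}^{mn}(e_l-l+1).$$

The terms of this sum are non-decreasing in $l$. The first is bounded below independently of $n$. By 7.1, the last is at most $\varepsilon n+C$.

(2) We use the classical description of the continued fraction of $f$ in the variable $1/x$ ([12], Chapter 2). The $n_k$ are the positive degrees of the denominators of the convergents, and the $k$-th of these convergents differs from $f$ by a series of order $n_k+n_{k+1}$. Thus there are polynomials $P,Q$ in $x$, of degree at most $n_k$, with $\operatorname{ord}_0(Qf-P)=n_k+n_{k+1}$. Applying 7.1 to $1$ and $f$ gives $n_{k+1}\le(1+\varepsilon)n_k+C$. ∎
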